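# A short proof of the Julia–Wolff–Carathéodory theorem in polydisks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Abate's Julia–Wolff–Carathéodory theorem, for every holomorphic function from a polydisk to the disk and at every boundary point. The Schwarz–Pick inequality shows that the rescalings of the function at the boundary point form a normal family, and that this family has only one limit. The five assertions of the theorem are read off from that limit and its derivatives. The proof uses no Lindelöf principle, integral representation or Hilbert space model, and it does not assume the one-variable theorem.

## 1. The theorem

Let $\Delta$ be the unit disk, $\mathbb H$ the open right half-plane, and $\|z\|=\max_j|z_j|$. We write $\partial_j$ for the derivative in the $j$-th variable. The pseudohyperbolic distance on $\Delta$ and the Kobayashi distance on $\Delta^n$ are

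$$
\rho(\zeta,\eta)=\left|\frac{\zeta-\eta}{1-\bar\eta\zeta}\right|,
\qquad
k(z,w)=\operatorname{artanh}\,\max_j\rho(z_j,w_j).
$$

Fix $x\in\partial\Delta^n$, and let $d\ge1$ be the number of its coordinates of modulus one. Let $\check x$ be obtained from $x$ by replacing the other coordinates by $0$, and put

$$
p(z)=\frac1d\sum_{|x_j|=1}\bar x_jz_j .
$$

The following definitions are those of Abate [1]. A continuous curve $z=z(s)$ in $\Delta^n$ tending to $x$ is

- *special* if $k(z,p(z)x)\to0$;
- *restricted* if $p(z)\to1$ nontangentially, that is, if $|1-p(z)|\le M(1-|p(z)|)$ eventually, for some $M$.

A function has *restricted $K$-limit* $L$ at $x$ if it tends to $L$ along every special restricted curve.

**Theorem 1** (Abate [1, Theorems 0.7 and 4.1, Remark 4.3]). *Let $f:\Delta^n\to\Delta$ be holomorphic, let $x\in\partial\Delta^n$, and suppose that*

$$
\alpha=\liminf_{w\to x}\frac{1-|f(w)|}{1-\|w\|}<\infty .
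$$

*Then $\tau=\lim_{r\to1^-}f(rx)$ exists and $|\tau|=1$. In the sense of restricted $K$-limits at $x$:*

(i) $\dfrac{\tau-f(z)}{1-p(z)}\to\alpha\tau$;

(ii) $\dfrac{\tau-f(z)}{x_j-z_j}\to\alpha\tau\bar x_j$ *if $|x_j|=1$;*

(iii) $df_z(x)\to\alpha\tau$ *and* $df_z(\check x)\to\alpha\tau$;

(iv) $\partial_jf(z)\to0$ *if $|x_j|<1$;*

(v) $\partial_jf(z)\to\beta_j\tau\bar x_j$ *if $|x_j|=1$, where the $\beta_j$ are nonnegative numbers with sum $\alpha$.*

Abate introduces $\tau$ as the $K$-limit, or the restricted $E$-limit, of $f$. In §3.4 we recall these two notions and check that $f$ tends to $\tau$ in both senses.

## 2. Earlier proofs, and what is new

### Earlier work

The case $n=1$ is the classical theorem of Julia, Wolff and Carathéodory. Włodarczyk [10] proved a Julia lemma that covers the polydisk, and Jafari [6] studied angular derivatives at points of the torus.

The only proof of Theorem 1 in full generality that I know is Abate's [1]. Besides a Julia lemma and the one-variable theorem, it has four main components:

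1. a Lindelöf principle for functions bounded only in Korányi regions (Theorem 2.2 there);
2. bounds for the derivatives in those regions, obtained from Cauchy integrals on complex geodesics (Lemmas 4.5 and 4.6, Proposition 4.7);
3. a separate Cauchy integral argument for (iv) (Proposition 4.8);
4. for (v), a termwise analysis of the Kosbergenov–Kytmanov representation of $(\tau+f)/(\tau-f)$ as an infinite series of Herglotz integrals (Proposition 4.9).

Frosini [5] extended the approach through Lindelöf principles to other geodesics of the bidisk.

Agler, McCarthy and Young [3] introduced a second approach, through Hilbert space models. On the bidisk they reproved results of Jafari and Abate, and showed that the directional derivatives at $x$ exist and are holomorphic in the direction. This approach was developed by Agler, Tully-Doyle and Young [4], McCarthy and Pascoe [8], and Agler, Evans, Lykova and Young [2]. It rests on Agler's model theorem. For $n\ge3$ it covers only the Schur–Agler class, a proper subclass of the functions bounded by $1$.

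### What is new

Permuting and rotating the coordinates, we assume from now on that

$$
x=(\mathbf 1,a),\qquad \mathbf 1=(1,\dots,1)\in\mathbb C^d,\qquad a\in\Delta^{n-d}.
$$

This preserves the hypothesis and the classes of curves. Undoing the rotations produces the factors $\bar x_j$ in (ii) and (v). If $d=n$, then $a$ and the variable $b$ below are absent.

For a vector of weights $v\in(0,\infty)^d$, define

$$
A(v)=\liminf_{w\to x}\ \max_{j\le d}\ v_j\,\frac{1-|f(w)|}{1-|w_j|}.
$$

This function is nondecreasing in each $v_j$, and $A(\lambda v)=\lambda A(v)$ for $\lambda>0$. Since $\|w\|=\max_{j\le d}|w_j|$ near $x$, we have $A(\mathbf 1)=\alpha$. In particular $A$ is finite everywhere.

The contribution of this paper is a direct proof of the following statement, which replaces all four components above.

**Theorem 2.** *Under the hypothesis of Theorem 1, the function $A$ extends holomorphically to $\mathbb H^d$, and*

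$$
g_t(u,b):=\frac{1-\bar\tau f(\mathbf 1-tu,\,b)}{t}\longrightarrow A(u)\qquad(t\to0^+)
$$

*uniformly on compact subsets of $\Omega=\mathbb H^d\times\Delta^{n-d}$.*

Several ingredients have precedents. Rescaling and normal families were used for angular limits by Montel [9]. For $n=1$, the two-sided estimate in §3.2 is the classical argument for the radial difference quotient. The description of special curves in §3.3 is a variant of those in [1, Proposition 1.1] and [5].

Weighted Julia inequalities on the bidisk are due to Frosini [5] and to Jury and Tsikalas [7, Theorem 3.10]. The latter identify the best constant with a directional derivative, whose existence they take from model theory. We argue in the opposite direction: the weighted inequality comes straight from Schwarz–Pick, and it forces the rescalings to converge.

## 3. The proof

We use the Schwarz–Pick lemma, the maximum principle, the identity theorem, and two standard facts about holomorphic functions:

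- a locally bounded sequence has a locally uniformly convergent subsequence (Montel);
- locally uniform convergence passes to derivatives (Weierstrass).

### 3.1. A weighted Julia inequality

For $z,w\in\Delta^n$ we have $\rho(f(z),f(w))\le\max_j\rho(z_j,w_j)$. To see this, move $w$ to $0$ by a Möbius map in each coordinate, and apply the Schwarz–Pick lemma to $\zeta\mapsto f(\zeta z/\|z\|)$. Because

$$
\frac1{1-\rho(\zeta,\eta)^2}=\frac{|1-\bar\eta\zeta|^2}{(1-|\zeta|^2)(1-|\eta|^2)},
\tag{1}
$$

the inequality can be written as

$$
\frac{|1-\overline{f(w)}f(z)|^2}{1-|f(z)|^2}
\le\max_{j\le n}\ \frac{1-|f(w)|^2}{1-|w_j|^2}\cdot\frac{|1-\bar w_jz_j|^2}{1-|z_j|^2}.
$$

Fix $v\in(0,\infty)^d$. Let $w\to x$ along a sequence that realizes the lower limit $A(v)$ and along which $f(w)$ converges, say to $\tau$. Since $A(v)<\infty$, we have $|\tau|=1$. The first factor on the right has upper limit at most $A(v)/v_j$ if $j\le d$, and tends to $0$ if $j>d$. Passing to the limit, and using $1-|f(z)|^2\le2|\tau-f(z)|$, we get

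$$
\frac{|\tau-f(z)|}{2}\le\frac{|\tau-f(z)|^2}{1-|f(z)|^2}
\le A(v)\max_{j\le d}\frac{|1-z_j|^2}{v_j(1-|z_j|^2)}
\qquad(z\in\Delta^n).
\tag{2}
$$

Taking $z=rx$ shows that $f(rx)\to\tau$ as $r\to1^-$. So $\tau$ does not depend on $v$.

### 3.2. Proof of Theorem 2

We have $1-|1-tu_j|^2=2t\left(\operatorname{Re}u_j-\frac t2|u_j|^2\right)$. Hence on each compact subset of $\Omega$ the function $g_t$ is defined for all small $t$, and (2) gives

$$
|g_t(u,b)|\le A(v)\max_{j\le d}\frac{|u_j|^2}{v_j\left(\operatorname{Re}u_j-\frac t2|u_j|^2\right)}
\qquad\text{for every }v\in(0,\infty)^d.
\tag{3}
$$

Thus the $g_t$ stay bounded on compact sets as $t\to0^+$. By Montel's theorem, every sequence $t\to0^+$ has a subsequence along which $g_t$ converges locally uniformly on $\Omega$. Let $G$ be any such limit, and fix $v\in(0,\infty)^d$.

Putting $u=v$ in (3) gives

$$
|G(v,b)|\le A(v)\qquad\text{for all }b\in\Delta^{n-d}.
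$$

On the other hand, the points $w=(\mathbf 1-tv,a)$ tend to $x$, and $1-|w_j|=tv_j$ for $j\le d$ and small $t$. So

$$
\operatorname{Re}g_t(v,a)\ge\frac{1-|f(w)|}{t}=\max_{j\le d}\ v_j\,\frac{1-|f(w)|}{1-|w_j|},
$$

and the definition of $A(v)$ gives

$$
\operatorname{Re}G(v,a)\ge A(v).
$$

The two bounds force $G(v,a)=A(v)$. The maximum principle in $b$ then gives $G(v,b)=A(v)$ for all $b$.

A holomorphic function on $\mathbb H^d$ is determined by its values on $(0,\infty)^d$, by the identity theorem applied in one variable at a time. So $G(\cdot,b)$ is the unique holomorphic extension of $A$, whatever $b$ and the subsequence may be. As all subsequential limits agree, the whole family $g_t$ converges. ∎

### 3.3. Proof of Theorem 1

Put $\beta_j=\partial_jA(\mathbf 1)$ for $j\le d$. Since $A$ is nondecreasing in each real variable, $\beta_j\ge0$. Homogeneity gives

$$
A(\lambda\mathbf 1)=\alpha\lambda,\qquad \partial_jA(\lambda\mathbf 1)=\beta_j
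\tag{4}
$$

for $\lambda>0$, and hence for all $\lambda\in\mathbb H$ by the identity theorem. Differentiating the first equation in $\lambda$ gives $\sum_j\beta_j=\alpha$.

Let $z\to x$ along a special restricted curve. Write $p=p(z)$, and define $t,\lambda,u,b$ by

$$
t=|1-p|,\qquad p=1-t\lambda,\qquad z=(\mathbf 1-tu,\,b).
$$

Then $t\to0^+$, $b\to a$ and $|\lambda|=1$. Since the curve is restricted, eventually

$$
\operatorname{Re}\lambda\ge\frac{1-|p|}{t}\ge\frac1M .
$$

For $j\le d$ we have $|z_j-p|=t|u_j-\lambda|$ and $|1-\bar pz_j|\le1-|p|^2+|z_j-p|\le2t+|z_j-p|$. Therefore

$$
\rho(z_j,p)\ge\frac{|u_j-\lambda|}{2+|u_j-\lambda|}.
$$

Since the curve is special, the left side tends to $0$, so $u=\lambda\mathbf 1+o(1)$.

It follows that $(u,b)$ eventually stays in a compact subset of $\Omega$. There $g_t$ and its first derivatives converge uniformly to $A$ and its first derivatives, by Theorem 2 and Weierstrass's theorem. Using (4), uniform continuity on compact sets, and the fact that $A$ does not depend on $b$, we obtain

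$$
\begin{aligned}
\frac{\tau-f(z)}{t}&=\tau g_t(u,b)=\tau\alpha\lambda+o(1),\\
\partial_jf(z)&=\tau\,\partial_jg_t(u,b)=\tau\beta_j+o(1) &&(j\le d),\\
\partial_jf(z)&=-t\tau\,\partial_jg_t(u,b)=o(t) &&(j>d).
\end{aligned}
$$

Dividing the first line by $(1-p)/t=\lambda$ gives (i). Dividing it by $(1-z_j)/t=\lambda+o(1)$ gives (ii). The second line is (v), and the third gives (iv). Finally, (iii) follows from (iv), (v) and $\sum_j\beta_j=\alpha$. ∎

### 3.4. The other descriptions of $\tau$

Put $B(z)=\limsup_{w\to x}\,[k(z,w)-k(0,w)]$. In [1], a *restricted $E$-limit* is a limit along all curves tending to $x$ on which $B\to-\infty$. A *$K$-limit* is a limit as $z\to x$ within each Korányi region

$$
H(x,M)=\{z\in\Delta^n: B(z)+k(0,z)<\log M\},\qquad M>1.
$$

Here too $B(z)\to-\infty$, because $k(0,z)\to\infty$.

Both $k(z,rx)$ and $k(0,rx)$ tend to infinity as $r\to1^-$. Since $\cosh^2(\operatorname{artanh}\rho)=1/(1-\rho^2)$, formula (1) gives

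$$
e^{2B(z)}\ge\lim_{r\to1^-}\frac{\cosh^2k(z,rx)}{\cosh^2k(0,rx)}
=\max_{j\le d}\frac{|1-z_j|^2}{1-|z_j|^2}.
$$

By (2) with $v=\mathbf 1$,

$$
|\tau-f(z)|\le2\alpha\,e^{2B(z)}.
\tag{5}
$$

So $\tau$ is both the restricted $E$-limit and the $K$-limit of $f$ at $x$. Since $f(z)\ne\tau$, inequality (5) also shows that $\alpha>0$. ∎

## 4. By-products

None of the following is needed for Theorem 1.

**A rate in (iv).** Section 3.3 proves that $\partial_jf(z)/(1-p(z))$ has restricted $K$-limit $0$ when $|x_j|<1$. This is stronger than (iv).

**Bounds in Korányi regions.** On $H(x,M)$, inequality (5) gives $|\tau-f(z)|\le2\alpha M^2(1-\|z\|)$. So the quotients in (i) and (ii) are bounded there by $2\alpha M^2$. The infinitesimal form of the Schwarz–Pick inequality then gives

$$
|df_z(\xi)|\le\frac{1-|f(z)|^2}{1-\|z\|^2}\,\|\xi\|\le4\alpha M^2\|\xi\|
\qquad(z\in H(x,M),\ \xi\in\mathbb C^n).
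$$

The corresponding bound in [1, Remark 4.4] is $C\alpha M^6\|\xi\|$.

**Directional derivatives.** For $\delta=(u,c)\in\mathbb H^d\times\mathbb C^{n-d}$, Theorem 2 gives

$$
\frac{f(x-t\delta)-\tau}{t}=-\tau\,g_t(u,a-tc)\longrightarrow-\tau A(u).
$$

Thus the derivative of $f$ at $x$ exists in every inward direction and is holomorphic in the direction. This recovers the directional differentiability theorems of [3] for the bidisk and of [2] for the Schur–Agler class, and it holds for every holomorphic $f:\Delta^n\to\Delta$ with $\alpha<\infty$. It does not give the operator formulas for the derivative obtained in those papers.
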